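\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\en}{\mathbf{e}}
\newcommand{\ex}{\mathbf{d}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1}}

\title{One-dimensional symmetry for a nonlinear Stokes equation\\ without minimality or periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the planar system $-\Delta u+\nabla W(u)=\nabla p$, $\nabla\cdot u=0$, with $W=\frac12w^2$. Ignat and Monteil proved that transition layers which are periodic in $x_2$ and globally minimize the energy are one-dimensional when $w$ solves the Laplace equation, the wave equation or a Tricomi equation. For harmonic $w$ we remove both assumptions. Every bounded periodic solution of finite energy is one-dimensional. So is every bounded entire solution converging uniformly as $x_1\to\pm\infty$ to two wells at which $\partial_2w$ has opposite signs, which is the analogue of Gibbons' conjecture. We show that both statements fail for the wave equation, and that pointwise limits do not suffice, even for monotone local minimizers. For the whole Tricomi class, which contains the Aviles--Giga potential, we remove periodicity: bounded plane-like local minimizers joining consecutive nondegenerate wells are one-dimensional.
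\end{abstract}

\tableofcontents

\section{Introduction}

Let $w\in\mathcal C^2(\R^2,\R)$ and $W=\frac12w^2$. We consider vector fields $u$ with values in $\R^2$ that solve
\begin{equation}\label{stokes}
\begin{cases}
-\Delta u+\nabla W(u)=\nabla p,\\
\nabla\cdot u=0,
\end{cases}
\end{equation}
in the sense of distributions, either in the plane or in the cylinder $\Omega=\R\times\T$, where $\T=\R/\Z$. They are the divergence-free critical points of
\[
E(u,A)=\int_A\frac12|\nabla u|^2+W(u)\diff x .
\]
On the cylinder we write $E(u)=E(u,\Omega)$, and a bar denotes the average in $x_2$. The zeros of $W$ are called wells. The transition cost between two wells $u^\pm=(a,u_2^\pm)$ is
\begin{equation}\label{cost}
c_W(u^-,u^+)=\inf\big\{E(u)\;:\;u\in H^1_{loc}(\Omega,\R^2),\ \nabla\cdot u=0,\ \bar u(\pm\infty)=u^\pm\big\}.
\end{equation}

Suppose that $w$ solves the Tricomi equation
\begin{equation}\label{tricomi}
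\partial_{11}w=f(z_1)\,\partial_{22}w\quad\text{in }\R^2,\qquad f\in\mathcal C^1(\R),\quad |f|\le1 .
\end{equation}
The choices $f=-1$ and $f=1$ give the Laplace and the wave equation. Ignat and Monteil \cite[Theorems 2.6 and 2.8]{IM} proved that if $w>0$ on the open segment $(u^-,u^+)$, then every bounded minimizer in \eqref{cost} is one-dimensional, i.e., depends only on $x_1$. (Boundedness may be replaced by a growth condition on $w$.) We address two questions left open by this theorem.

\medskip
\noindent\textbf{Question 1 (minimality):} {\it are all finite energy solutions of \eqref{stokes} in $\Omega$ one-dimensional?}

\medskip
\noindent\textbf{Question 2 (periodicity):} {\it are the solutions, or at least the local minimizers, which join $u^-$ to $u^+$ in the whole plane one-dimensional?}

\subsection{Motivation}

For $w(z)=1-|z|^2$, the energy $E$ is the Aviles--Giga functional, and Jin and Kohn \cite{JK} showed that the one-dimensional layer achieves \eqref{cost}. Their method, which is also that of \cite{IM}, bounds the energy from below by a null Lagrangian, called an entropy or a calibration. Ignat and Moser \cite{IMo} have since characterized these calibrations and found further potentials for which the one-dimensional layer has the least energy. Novack and Yan \cite{NY} obtained the sharp lower bound for a related smectic model, and \cite{IM2} establishes the existence of limits at the ends of the cylinder.

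Calibrations compare the energies of maps with the same boundary values. By themselves, they give no information on critical points of higher energy. Nor do they classify entire local minimizers. These are the objects obtained by blowing up a domain wall at the scale of its width, and they have no reason to be periodic.

\subsection{Relation with the conjectures of Gibbons and De Giorgi}

For the scalar Allen--Cahn equation, bounded solutions that converge to $\pm1$ uniformly as $x_1\to\pm\infty$ are one-dimensional. This is Gibbons' conjecture, proved in \cite{BBG,BHM,Fa}. For monotone solutions in dimension at most eight, Savin \cite{Sa} showed that pointwise limits suffice. Gibbons' statement fails in general for systems \cite{ABG} and for fourth order equations \cite{MMR}, and \eqref{stokes} is a fourth order equation for the stream function.

In \cite[Section 1.2]{IM}, the restriction to periodic global minimizers is attributed to the absence of Liouville theorems and monotonicity formulas for \eqref{stokes}. We obtain Liouville theorems when $w$ is harmonic. They force a solution to satisfy a first order system, in the spirit of Taubes' theorem \cite{Ta} for the self-dual Ginzburg--Landau equations.

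\section{Main results}

\subsection{Harmonic potentials: symmetry of all solutions}

For harmonic $w$, the answer to Question 1 is positive with no assumption on the wells.

\begin{theorem}\label{thm:cyl}
Let $w$ be harmonic in $\R^2$. Then every bounded solution $u$ of \eqref{stokes} in $\Omega$ with $E(u)<\infty$ is one-dimensional.
\end{theorem}

If $|w(z)|\le Ce^{\beta|z|^2}$, it is enough that $\bar u$ be bounded (Lemma \ref{lem:reg}). So the theorem contains the harmonic case of the symmetry result of \cite{IM}, and it drops both minimality and the sign condition on $w$. It also determines the transition cost between wells that are not consecutive, where the calibration of \cite{IM} is in general not sharp.

\begin{corollary}\label{cor:cost}
Let $w$ be a harmonic polynomial of degree $n\ge1$ in which the coefficient of $z_2^n$ is nonzero. For any two wells $u^\pm=(a,u_2^\pm)$ with $u_2^-<u_2^+$,
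\[
c_W(u^-,u^+)=\int_{u_2^-}^{u_2^+}|w(a,s)|\diff s .
\]
\end{corollary}

The next result is the analogue of Gibbons' conjecture. It assumes no periodicity, minimality, monotonicity or energy bound.

\begin{theorem}\label{thm:gibbons}
Let $w$ be harmonic in $\R^2$ and let $u^\pm$ be two wells such that
\begin{equation}\label{signs}
\partial_2w(u^-)\,\partial_2w(u^+)<0 .
\end{equation}
Let $u$ be a bounded solution of \eqref{stokes} in $\R^2$ with
\begin{equation}\label{unif}
u(x_1,x_2)\to u^\pm\quad\text{as }x_1\to\pm\infty,\ \text{uniformly in }x_2\in\R .
\end{equation}
Then $u$ is one-dimensional.
\end{theorem}

In the setting of \cite{IM}, where $w>0$ on $(u^-,u^+)$, condition \eqref{signs} is the usual nondegeneracy condition $\partial_{22}W(u^\pm)>0$.

Both theorems rest on the fact that each of the two functions $\operatorname{curl}u\pm w(u)$ solves a linear scalar equation of second order, and that these two equations have opposite drifts (Proposition \ref{prop:factor}).

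\subsection{Wave and Tricomi potentials: symmetry of local minimizers}

A bounded divergence-free field $u\in H^1_{loc}(\R^2,\R^2)$ is a \emph{local minimizer} if $E(u,B)\le E(u+\zeta,B)$ for every disc $B$ and every divergence-free $\zeta\in\mathcal C^1_c(B,\R^2)$. Such a field solves \eqref{stokes}.

Let $u^\pm=(a,u_2^\pm)$ be wells with $w>0$ on $(u^-,u^+)$. We take $u_2^-<u_2^+$; the other case follows by changing $u(x)$ into $u(-x)$. The one-dimensional layer is $g=(a,g_2)$, where
\[
g_2'=w(a,g_2),\qquad g(\pm\infty)=u^\pm .
\]
It is unique up to translation. Borrowing a term from \cite{CL}, we call $u$ \emph{plane-like} if
\begin{equation}\label{planelike}
u(x)-g(x_1)=\nabla^\perp\phi(x)\quad\text{with }\phi\in L^\infty(\R^2),\qquad\nabla^\perp=(-\partial_2,\partial_1).
\end{equation}
This means that the flux of $u-g$ through segments is uniformly bounded.

\begin{theorem}\label{thm:tricomi}
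Let $w$ solve \eqref{tricomi} and let $u^\pm$ be as above, with $\partial_2w(u^\pm)\ne0$. Then every bounded plane-like local minimizer in $\R^2$ is of the form $u(x)=g(x_1-h)$ with $h\in\R$.
\end{theorem}

Condition \eqref{planelike} holds whenever $L:=\sup_{x_2}\int_\R|u(x_1,x_2)-g(x_1)|\diff x_1$ is finite. Indeed, $\phi$ then oscillates by at most $L$ on each horizontal line, and $\phi(\cdot,x_2)-\phi(\cdot,0)$ is integrable, so that $|\phi-\phi(0)|\le2L$. In particular, \eqref{planelike} follows from \eqref{unif} with an integrable rate of convergence. For the Aviles--Giga model we obtain:

\begin{corollary}
Let $W(z)=\frac12(1-|z|^2)^2$ and $u^\pm=(a,\pm\beta)$ with $a^2+\beta^2=1$, $\beta>0$. The bounded plane-like local minimizers in $\R^2$ are exactly the translates of $(a,\beta\tanh(\beta x_1))$.
\end{corollary}

\subsection{On the assumptions}

One would like Theorems \ref{thm:cyl} and \ref{thm:gibbons} to hold in the whole class \eqref{tricomi}. This is false.

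\begin{theorem}\label{thm:wave}
There are a smooth bounded solution $w$ of the wave equation and two wells $u^\pm$ satisfying \eqref{signs} for which \eqref{cost} has a minimizer that is not one-dimensional. This minimizer is a bounded finite energy solution of \eqref{stokes} in $\Omega$ and satisfies \eqref{unif}.
\end{theorem}

Nor can the uniform limits in Theorem \ref{thm:gibbons} be replaced by the assumptions of Savin's theorem.

\begin{theorem}\label{thm:junction}
Let $w(z)=1+\frac52z_1+z_1^2-z_2^2$ and $u^\pm=(0,\pm1)$. There is a bounded local minimizer $u$ in $\R^2$ such that $\partial_1u_2>0$ and $\lim_{x_1\to\pm\infty}u(x_1,x_2)=u^\pm$ for every $x_2$, but $\det\nabla u>0$ everywhere.
\end{theorem}

In Theorem \ref{thm:wave}, $w$ changes sign between the two wells. For non-harmonic $w$ which is positive on $(u^-,u^+)$, and in particular for the Aviles--Giga potential, we do not settle Question 1. We also do not know whether \eqref{unif} without a rate can replace \eqref{planelike} in Theorem \ref{thm:tricomi}, nor whether the two theorems in the plane extend to degenerate wells.

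\subsection{Structure of the paper}

Section \ref{sec:prelim} collects standard tools and the facts taken from \cite{IM}. Harmonic potentials are treated in Section \ref{sec:harm} and Tricomi potentials in Section \ref{sec:tric}. The two counterexamples are constructed in Section \ref{sec:counter}.

\section{Some preliminaries}\label{sec:prelim}

\paragraph{The stream function.}
Maps on $\Omega$ are identified with $x_2$-periodic maps on $\R^2$. We write $u=\nabla^\perp\f$ in $\R^2$ and set
\[
v(\xi)=w(-\xi_2,\xi_1),\qquad b=(\nabla v)(\nabla\f)=\big(\partial_2w(u),-\partial_1w(u)\big).
\]
Then $w(u)=v(\nabla\f)$ and $\operatorname{curl}u=\Delta\f$. Subscripts on $\f$ and $v$ denote derivatives. The curl of \eqref{stokes} reads
\begin{equation}\label{fourth}
\Delta^2\f=\nabla\cdot\big(v(\nabla\f)\,b\big).
\end{equation}

\begin{lemma}\label{lem:reg}
A bounded solution $u$ of \eqref{stokes} in $\R^2$ has finite $\mathcal C^{2,1/2}(\R^2)$ norm. If $w$ is smooth, all derivatives of $u$ are bounded.

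If $|\nabla W(z)|\le Ce^{\beta|z|^2}$, then every finite energy solution in $\Omega$ with bounded average $\bar u$ is bounded, and every minimizer in \eqref{cost} is such a solution.
\end{lemma}

\begin{proof}
Apply the interior $L^r$ estimates for $\Delta^2$ to \eqref{fourth} on unit discs, after subtracting a constant from $\f$. They give uniform $W^{3,r}$ bounds for all $r<\infty$. The right-hand side of \eqref{fourth} is then bounded, which gives uniform $W^{4,r}$ bounds. If $w$ is smooth, the argument can be iterated.

In the second statement, $u$ is uniformly bounded in $H^1$ on unit discs, and its Dirichlet integral on these discs tends to $0$ as $|x_1|\to\infty$. By the Moser--Trudinger inequality, $e^{\beta|u|^2}$ is uniformly bounded in every $L^r$ on unit discs. This justifies the Euler--Lagrange equation for a minimizer, and the $W^{3,r}$ estimate for $\f$ shows that $u$ is bounded.
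\end{proof}

For harmonic $w$, the growth condition on $\nabla W$ follows from one of the same form on $w$, by interior gradient estimates.

\begin{lemma}\label{lem:max}
Let $q\in\mathcal C^2(\R^2)$ be bounded, with $|\Delta q|\le C|\nabla q|$ a.e. If $q\to0$ as $|x_1|\to\infty$ uniformly in $x_2$, then $q\equiv0$.
\end{lemma}

\begin{proof}
We have $\Delta q=B\cdot\nabla q$ for a bounded measurable field $B$. Suppose $S=\sup q>0$. Choose $M$ such that $q\le S/2$ for $|x_1|\ge M$, and points $x^n$ in the strip $|x_1|<M$ with $q(x^n)\to S$. Harnack's inequality for $S-q$ on the disc $B(x^n,2M)$ gives $S/2\le C(S-q(x^n))$ with $C$ independent of $n$, a contradiction. The same applies to $-q$.
\end{proof}

\paragraph{The calibration.}
Let $w$ solve \eqref{tricomi} and put $k(s)=f(-s)$, so that $v_{22}=k(\xi_2)v_{11}$. With $v=v(\nabla\f)$ and $k=k(\f_2)$, define the energy density and the \emph{excess} by
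\begin{align*}
\en[\f]&=\tfrac12|\nabla^2\f|^2+\tfrac12v^2,\\
\ex[\f]&=\tfrac12(\f_{11}-k\f_{22}-v)^2+\tfrac12(1-k^2)\f_{22}^2+(1+k)\f_{12}^2 .
\end{align*}
Clearly $0\le\ex\le C\en$. The next lemma is a local form of the computation in \cite[Section 4.5]{IM}.

\begin{lemma}\label{lem:excess}
Let $\f\in\mathcal C^3(\R^2)$.
\begin{enumerate}
\item If $\hat\f-\f\in\mathcal C^3_c(\R^2)$, then $\int(\en[\hat\f]-\en[\f])=\int(\ex[\hat\f]-\ex[\f])$.
\item If $\ex[\f]\equiv0$, then $q=\f_2$ satisfies $|\Delta q|\le|b|\,|\nabla q|$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $v_{22}=k(\xi_2)v_{11}$, there are functions $\alpha,\Phi_1,\Phi_2$ of $\xi$ with
\[
\nabla\alpha=(v_2,kv_1),\qquad\nabla\Phi_1=(v,\alpha),\qquad\nabla\Phi_2=(-\alpha,-kv).
\]
Let $\hat k$ be an antiderivative of $k$. Expanding the squares gives
\begin{align*}
\en[\f]-\ex[\f]&=v(\f_{11}-k\f_{22})+k\det\nabla^2\f\\
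&=\nabla\cdot[\Phi(\nabla\f)]+\partial_1\big(\f_1\,\partial_2[\hat k(\f_2)]\big)-\partial_2\big(\f_1\,\partial_1[\hat k(\f_2)]\big),
\end{align*}
which proves the first claim.

Assume $\ex[\f]\equiv0$. Near a point where $\nabla q\ne0$ we have $k(q)^2=1$, so $k(q)$ is constant there. If it equals $-1$, then $\Delta\f=v$, and hence $\Delta q=b\cdot\nabla q$. If it equals $1$, then $\partial_1q=0$ and $\f_{11}-\f_{22}=v$, and hence $\Delta q=-b\cdot\nabla q$. Finally, $\Delta q=0$ a.e.\ on $\{\nabla q=0\}$.
\end{proof}

By the first claim, a bounded field with zero excess, such as $g$, is a local minimizer.

\paragraph{The transition cost.}
For $z,z'$ on the line $\{z_1=a\}$, let $\operatorname{geod}(z,z')$ be the integral of $|w|$ over the segment $[z,z']$. We will quote the following results.

\begin{proposition}[Ignat--Monteil]\label{prop:IM}
Suppose that the set $S_a$ of wells on $\{z_1=a\}$ is finite and that $\liminf_{z_1\to a,\,|z_2|\to\infty}W(z)>0$. Let $u^-\neq u^+$ belong to $S_a$.
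\begin{enumerate}
\item The infimum in \eqref{cost} over one-dimensional maps is $\operatorname{geod}(u^-,u^+)$, and $c_W(u^-,u^+)>0$.
\item If $c_W(u^-,z)+c_W(z,u^+)>c_W(u^-,u^+)$ for all $z\in S_a\setminus\{u^\pm\}$, then \eqref{cost} has a minimizer.
\item If $w$ is a bounded solution of the wave equation with no zero on $(u^-,u^+)$, then $c_W(u^-,u^+)=\operatorname{geod}(u^-,u^+)$.
\end{enumerate}
\end{proposition}

In \cite{IM}, the first item is Propositions 4.1 and 3.4, the second is Theorem 2.3 with Propositions 2.4 and 2.5, and the third is Proposition 4.7 with Lemma 4.20.

\section{Harmonic potentials}\label{sec:harm}

\subsection{Splitting of the fourth order equation}

\begin{proposition}\label{prop:factor}
Let $w$ be harmonic and let $u=\nabla^\perp\f$ be a smooth solution of \eqref{stokes}. Then $F_\pm=\Delta\f\pm v(\nabla\f)$ satisfy
\[
\Delta F_+=\nabla\cdot(bF_+),\qquad\Delta F_-=-\nabla\cdot(bF_-).
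\]
If $F_+\equiv0$ or $F_-\equiv0$, then $|\Delta u_1|\le|b|\,|\nabla u_1|$.
\end{proposition}

\begin{proof}
Let $H=\nabla^2\f$, and evaluate the derivatives of $v$ at $\nabla\f$. By the chain rule,
\[
\Delta[v(\nabla\f)]=b\cdot\nabla\Delta\f+\nabla^2v:H^2,\qquad
\nabla\cdot(b\,\Delta\f)=b\cdot\nabla\Delta\f+(\operatorname{Tr}H)\,\nabla^2v:H .
\]
The Cayley--Hamilton theorem gives $H^2-(\operatorname{Tr}H)H=-(\det H)I_2$. Hence
\begin{equation}\label{CH}
\Delta[v(\nabla\f)]-\nabla\cdot(b\,\Delta\f)=-(\Delta v)(\nabla\f)\,\det H .
\end{equation}
The right-hand side vanishes since $v$ is harmonic. Adding \eqref{CH} to \eqref{fourth} and subtracting it from \eqref{fourth} yields the two equations. The last claim follows by differentiating $\Delta\f=\mp v(\nabla\f)$ in $x_2$.
\end{proof}

The role of the Hessian determinant in \eqref{CH} is known from the regularized Cross--Newell equation. There, Ercolani, Indik, Newell and Passot \cite{EINP} identified it as the obstruction for a ``self-dual'' solution to solve the fourth order equation.

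We are led to study smooth solutions of
\begin{equation}\label{FP}
\Delta F=\nabla\cdot(cF),
\end{equation}
where the vector field $c$ is bounded together with all its derivatives. We use Kato's inequality in the form
\begin{equation}\label{kato}
\Delta|F|-\nabla\cdot(c|F|)\ge0\quad\text{in the sense of distributions.}
\end{equation}
To check it, note that $F_\eps=(F^2+\eps^2)^{1/2}$ satisfies $\Delta F_\eps\ge\nabla\cdot(cF_\eps)-\eps|\nabla\cdot c|$, and let $\eps\to0$.

\subsection{The cylinder. Proof of Theorem \ref{thm:cyl} and Corollary \ref{cor:cost}}

\begin{lemma}\label{lem:cyl}
Let $F\not\equiv0$ solve \eqref{FP} in $\Omega$, with $\nabla c\in L^2(\Omega)$ and $F\to0$ as $|x_1|\to\infty$. Then
\[
\int_0^t\bar c_1\diff x_1\to-\infty\quad\text{as }t\to+\infty .
\]
\end{lemma}

\begin{proof}
\textsc{Step 1: $F$ has a sign.} Let $\chi_R(x_1)\geq 0$ equal $1$ on $[-R,R]$ and $0$ outside $[-R-1,R+1]$, with derivatives bounded independently of $R$. The integral of $\chi_R$ against the nonnegative measure \eqref{kato} is $\int_\Omega|F|(\chi_R''+c_1\chi_R')$, which tends to $0$. So this measure vanishes and $|F|$ is a weak solution of \eqref{FP}. By Harnack's inequality, $F$ has no zero. We may assume $F>0$.

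\step{Step 2: normalization.} Set
\[
m=\bar F,\qquad\mu=m'/m,\qquad\rho=F/m,\qquad r=\rho-1,\qquad\tilde c=c-\bar c .
\]
Harnack's inequality and interior estimates give $F+|\nabla F|\le Cm$. Thus $\mu$, $\rho$ and $\nabla\rho$ are bounded. Averaging \eqref{FP} shows that $m'-\overline{c_1F}$ is constant, and this constant is $0$ since $m\to0$. As $\bar r=0$, we get
\begin{equation}\label{mu}
\mu=\overline{c_1\rho}=\bar c_1+\overline{\tilde c_1r}.
\end{equation}
By Poincar\'e's inequality on $\T$, we have $\tilde c\in L^2(\Omega)$, and therefore $\mu-c_1\in L^2(\Omega)$. Since $\nabla c$ is Lipschitz and square integrable, $\nabla c$ and $\tilde c$ tend to $0$ at infinity. Differentiating \eqref{mu} then shows that $\mu'\to0$. Fix $s$ such that $|\mu'|\le1$ on $(s,\infty)$.

\step{Step 3: $r\in L^2((s,\infty)\times\T)$.} With $j=\partial_1r+(\mu-c_1)\rho$, equation \eqref{FP} becomes
\[
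\partial_1j+\mu j+\partial_2(\partial_2r-c_2\rho)=0 .
\]
Multiply by $r$ and integrate over $A=(s,t)\times\T$. Since $\int_\T\rho\,\partial_2r\diff x_2=0$, we find
\[
\int_A|\nabla r|^2=\Big[\,\overline{jr+\tfrac12\mu r^2}\,\Big]_s^t-\frac12\int_A\mu'r^2+\int_A(\mu-c_1)\rho\,(\mu r-\partial_1r)+\int_A\tilde c_2\,\rho\,\partial_2r .
\]
The boundary term is bounded, and $\|r\|_{L^2(A)}\le\frac1{2\pi}\|\nabla r\|_{L^2(A)}$. So $X=\|\nabla r\|_{L^2(A)}$ satisfies $X^2\le C+\frac1{8\pi^2}X^2+CX$, with $C$ independent of $t$. This proves the claim.

\step{Step 4: conclusion.} By \eqref{mu} and Step 3, $\mu-\bar c_1$ is integrable on $(0,\infty)$. On the other hand, $\int_0^t\mu=\log\big(m(t)/m(0)\big)\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyl}]
All derivatives of $u$ are bounded by Lemma \ref{lem:reg}. Since $E(u)<\infty$, the functions $\nabla u$, $\nabla b$ and $F_\pm$ belong to $L^2(\Omega)$ and hence tend to $0$ at infinity. The conclusion of Lemma \ref{lem:cyl} cannot hold for both $c=b$ and $c=-b$. By Proposition \ref{prop:factor}, one of $F_\pm$ therefore vanishes identically, and $|\Delta u_1|\le C|\nabla u_1|$.

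The average $\bar u_1$ is a constant $a$ because $\nabla\cdot u=0$, so $u_1\to a$ uniformly at infinity. Lemma \ref{lem:max} gives $u_1\equiv a$. Then $\partial_2u_2=-\partial_1u_1=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cost}]
Proposition \ref{prop:IM} applies. Suppose that $c_W<\operatorname{geod}$ for some pair in $S_a$. Among these pairs, choose $(z^-,z^+)$ with the least value of $c_W$.

Assume that $c_W(z^-,z)+c_W(z,z^+)\le c_W(z^-,z^+)$ for a third well $z\in S_a$. Both terms on the left are then strictly smaller than $c_W(z^-,z^+)$, so they equal the corresponding values of $\operatorname{geod}$. Their sum is thus at least $\operatorname{geod}(z^-,z^+)>c_W(z^-,z^+)$, which is absurd.

Hence $c_W(z^-,z^+)$ is attained. By Lemma \ref{lem:reg} and Theorem \ref{thm:cyl}, the minimizer is one-dimensional. This contradicts $c_W(z^-,z^+)<\operatorname{geod}(z^-,z^+)$.
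\end{proof}

\subsection{The plane. Proof of Theorem \ref{thm:gibbons}}

\begin{lemma}\label{lem:plane}
Suppose that $\operatorname{sgn}(x_1)\,c_1(x)\ge\delta$ for $|x_1|\ge M$, where $\delta,M>0$. Then every bounded solution of \eqref{FP} in $\R^2$ vanishes.
\end{lemma}

\begin{proof}
Let $N=\|c\|_\infty+\delta$ and define
\[
\kappa(t)=\eps\big(e^{N\min\{t,M\}}-1\big),\qquad\chi(x_1)=\exp\Big(-\int_0^{|x_1|}\kappa\Big),
\]
with $\eps>0$ chosen so that $\kappa(M)=\delta/2$. Then $\chi\in\mathcal C^{1,1}(\R)$ decays exponentially. With $\kappa$ evaluated at $|x_1|$,
\[
\frac{\chi''+c_1\chi'}{\chi}=-\kappa'+\kappa^2-\operatorname{sgn}(x_1)\,c_1\kappa\le
\begin{cases}-N\eps&\text{if }|x_1|<M,\\ -\delta^2/4&\text{if }|x_1|>M.\end{cases}
\]
In the first case we used $\kappa'=N\kappa+N\eps$. Let $\lambda=\min\{N\eps,\delta^2/4\}$ and $\zeta=\chi(x_1)/\cosh(\eta x_2)$. For small $\eta>0$,
\[
\Delta\zeta+c\cdot\nabla\zeta\le\big(-\lambda+\eta^2+\eta\|c\|_\infty\big)\zeta\le-\tfrac\lambda2\zeta .
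\]
Since $F$ and $c$ are bounded, the positive function $\zeta\in W^{2,1}(\R^2)$ may be used as a test function in \eqref{kato}. This gives $0\le-\frac\lambda2\int|F|\zeta$, so $F\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gibbons}]
Replacing $w$ by $-w$ does not change $W$, so we may assume $\partial_2w(u^-)<0<\partial_2w(u^+)$. Since $b_1=\partial_2w(u)$, condition \eqref{unif} allows us to apply Lemma \ref{lem:plane} with $c=b$. The function $F_+$ is bounded by Lemma \ref{lem:reg}. Hence $F_+\equiv0$ and $|\Delta u_1|\le C|\nabla u_1|$.

Integrate $\nabla\cdot u=0$ over $(-R,R)\times(0,R^2)$, divide by $R^2$ and let $R\to\infty$. This gives $u_1^-=u_1^+$. By Lemma \ref{lem:max}, $u_1$ is constant, and so $\partial_2u_2=0$.
\end{proof}

\section{Tricomi potentials. Proof of Theorem \ref{thm:tricomi}}\label{sec:tric}

We will show that the excess of $u$ vanishes. Each well lies on a curve of wells, so the potential controls only one derivative of the stream function to first order. We therefore compare energies in long boxes aligned with the direction of that derivative.

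\subsection{Adapted coordinates}

After translating $u$, $w$ and $f$ in the first target variable, we may assume $a=0$. Then $u=\nabla^\perp\f$ with
\[
\f=\f_0(x_1)+\phi,\qquad\f_0'=g_2,\qquad\f_0''=v(\f_0',0),
\]
and $\phi$ has finite $\mathcal C^{3,1/2}(\R^2)$ norm by Lemma \ref{lem:reg}. Constants $C$ may now depend on $u$, $w$ and $f$.

Let $\ell^\pm(x)=u_2^\pm x_1$ and $b^\pm=\nabla v(u_2^\pm,0)$. By assumption $b_1^\pm=\partial_2w(u^\pm)\ne0$. Hence, for some $\lambda>0$,
\begin{equation}\label{expdecay}
|g_2(t)-u_2^\pm|+|g_2'(t)|\le Ce^{-\lambda|t|}\quad\text{for }\pm t\ge0 .
\end{equation}
In particular, $\f-\ell^\pm$ is bounded on $\{\pm x_1\ge0\}$.

Choose $\gamma\in\mathcal C^\infty(\R)$ with $\gamma'(t)=b_2^\pm/b_1^\pm$ for $\pm t\ge1$. We use the area-preserving coordinates
\[
t=x_1,\qquad y=x_2-\gamma(x_1).
\]
Then $\partial_t=\partial_1+\gamma'\partial_2$, so that $b^\pm\cdot\nabla=b_1^\pm\partial_t$ for $\pm t\ge1$. The symbol $\nabla$ always refers to the variable $x$. We set
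\[
\nn[\zeta]=|\nabla^2\zeta|^2+|\nabla\zeta|^4+|\partial_t\zeta|^2,\qquad\rho(t)=(1+t^2)^{1/4}.
\]

In the next three inequalities, $\zeta$ and $\tilde\zeta$ range over a bounded subset of $W^{1,\infty}$, on which $C$ depends. By the Leibniz rule and Young's inequality,
\begin{equation}\label{algebra}
\nn[\zeta+\tilde\zeta]+\nn[\zeta\tilde\zeta]\le C\big(\nn[\zeta]+\nn[\tilde\zeta]\big).
\end{equation}
For $\pm t\ge1$, Taylor's formula gives $v(\nabla\ell^\pm+\nabla\zeta)=b_1^\pm\partial_t\zeta+O(|\nabla\zeta|^2)$. Hence, in this region,
\begin{equation}\label{compare}
\en[\ell^\pm+\zeta]\le C\,\nn[\zeta],\qquad\nn[\zeta]\le C\big(\en[\ell^\pm+\zeta]+|\nabla\zeta|^4\big).
\end{equation}
Together with \eqref{expdecay} and $\ex\le C\en$, this yields the following bound, which is trivial for $|t|\le1$:
\begin{equation}\label{dbound}
\ex[\f_0+\zeta]\le C\big(\nn[\zeta]+\rho^{-4}\big)\quad\text{in }\R^2 .
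\end{equation}

\subsection{Decay away from the layer}

\begin{lemma}\label{lem:decay}
Let $Q_r=\{|t-t_0|<r^2,\ |y-y_0|<r\}$. If $R\ge1$ and $Q_{2R}\subset\{\pm t>1\}$, then
\[
\int_{Q_R}\nn[\f-\ell^\pm]\le\frac CR,
\]
with $C$ independent of $R$, $t_0$ and $y_0$.
\end{lemma}

\begin{proof}
We use Widman's hole-filling method. Write $\ell=\ell^\pm$, $\psi=\f-\ell$ and $N(r)=\int_{Q_r}\nn[\psi]$. We claim that for $R\le r<s\le2R$,
\begin{equation}\label{hole}
N(r)\le CX,\qquad X:=N(s)-N(r)+\frac{R^3}{(s-r)^4}.
\end{equation}
If $s-r\le1$, this holds because $\nn[\psi]$ is bounded and $|Q_r|\le CR^3$.

If $s-r>1$, take a cut-off function $\eta\in\mathcal C_c^\infty(Q_s)$ equal to $1$ on $Q_r$. Since $s^2-r^2\ge(s-r)^2$, we can arrange $\nn[\eta]\le C(s-r)^{-4}$. The competitor $\ell+(1-\eta)\psi$ has no energy in $Q_r$. Minimality, \eqref{algebra} and \eqref{compare} give
\[
\int_{Q_s}\en[\f]\le C\int_{Q_s\setminus Q_r}\big(\nn[\psi]+\nn[\eta]\big)\le CX .
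\]
For $\zeta\in\mathcal C^2_c(\R^2)$, an integration by parts and the Cauchy--Schwarz inequality yield $\int|\nabla\zeta|^4\le C\|\zeta\|_\infty^2\int|\nabla^2\zeta|^2$. We apply this to $\eta\psi$ and use that $\psi$ is bounded:
\[
\int_{Q_r}|\nabla\psi|^4\le C\int_{Q_r}\en[\f]+C\int_{Q_s\setminus Q_r}\nn[\eta\psi]\le CX .
\]
Now \eqref{hole} follows from the second inequality in \eqref{compare}.

From \eqref{hole} we get $N(r)\le\vartheta N(s)+R^3(s-r)^{-4}$ with $\vartheta=C/(C+1)<1$. Fix $\sigma\in(\vartheta^{1/4},1)$ and iterate along the radii $r_i=(2-\sigma^i)R$. This gives
\[
N(R)\le\frac1{(1-\sigma)^4R}\sum_{i\ge0}(\vartheta\sigma^{-4})^i\le\frac CR.\qedhere
\]
\end{proof}

We record two consequences. First, since $\nabla\f$ is Lipschitz, $u$ satisfies \eqref{unif}. Second, for every $y_0\in\R$ and $K\ge16$,
\begin{equation}\label{parabola}
\int_{\{|t|\ge K,\ |y-y_0|\le\rho(t)\}}\big(\nn[\phi]+\rho^{-4}\big)\le CK^{-1/2}.
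\end{equation}
Indeed, $\nn[\phi]\le C(\nn[\f-\ell^\pm]+\rho^{-4})$ for $\pm t\ge1$. The part of the domain of integration where $S\le|t|\le2S$ is covered by a bounded number of admissible boxes with $R=\sqrt S/4$. So it contributes at most $CS^{-1/2}$, and we sum over $S=2^iK$.

\subsection{Vanishing of the excess}

\begin{proof}[Proof of Theorem \ref{thm:tricomi}]
Fix a smooth $\theta:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $T\ge1$, let
\[
\eta_T=\theta\Big(\frac{|y|-T}{\rho(t)}\Big)\,\theta\Big(\frac{|t|}{T^2}-1\Big).
\]
This function is smooth, has compact support in $\{|t|\le2T^2\}$, and equals $1$ on $Q_T=\{|t|<T^2,\ |y|<T\}$. Direct differentiation gives $\nn[\eta_T]\le C\rho^{-4}$. Since $T\le\rho(t)$ when $|t|\ge T^2$, we also have
\begin{equation}\label{sigma}
\Sigma_T:=\operatorname{supp}\eta_T\setminus Q_T\subset\big\{\,\big||y|-T\big|\le\rho(t)\big\}.
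\end{equation}
All constants below are independent of $T$ and $K$ unless stated otherwise.

\step{Step 1: the total excess is finite.} The competitor $\f_0+(1-\eta_T)\phi$ has zero excess in $Q_T$. By minimality, Lemma \ref{lem:excess}, \eqref{algebra} and \eqref{dbound},
\[
\int_{Q_T}\ex[\f]\le C\int_{\Sigma_T}\big(\nn[\phi]+\rho^{-4}\big).
\]
The right-hand side is bounded by \eqref{parabola} and \eqref{sigma}, since the part of $\Sigma_T$ with $|t|\le16$ has bounded area. Hence $\int_{\R^2}\ex[\f]<\infty$.

\step{Step 2: the two ends of the layer.} Along a sequence $T\to\infty$, to which we restrict from now on, the translates $\f(x_1,x_2\pm T)$ converge in $\mathcal C^3_{loc}$ to limits $\f^\pm$. By Step 1, $\ex[\f^\pm]\equiv0$. Moreover $\nabla^\perp\f^\pm$ inherits \eqref{unif}. Lemmas \ref{lem:excess} and \ref{lem:max} give $\partial_2\f^\pm\equiv0$. Then $\partial_1\f^\pm$ solves the same first order equation as $g_2$, with the same limits. Therefore
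\[
\f^\pm=\f_0(x_1-h^\pm)+m^\pm\quad\text{for some }h^\pm,m^\pm\in\R .
\]

\step{Step 3: joining the two ends.} Choose smooth functions $h(s)$, $m(s)$ equal to $h^\pm$, $m^\pm$ for $\pm s\ge\frac12$. Set
\[
G(t,s)=\f_0(t-h(s))+m(s),\qquad\Gamma_T=G(t,y/T).
\]
The functions $G-\f_0$, $G_s$ and $G_{ss}$ are bounded. By \eqref{expdecay}, the functions $G_t-\f_0'$, $G_{ts}$ and $G_{tt}$ are $O(e^{-\lambda|t|})$. Let $\omega=T^{-1}e^{-\lambda|t|}+T^{-2}$. As $\gamma''$ has compact support,
\[
\nabla\Gamma_T=(G_t,0)+T^{-1}G_s\,(-\gamma',1),\qquad\nabla^2\Gamma_T=G_{tt}\,e_1\otimes e_1+O(\omega).
\]
The choice of $\gamma$ gives $\nabla v(G_t,0)\cdot(-\gamma',1)=O(e^{-\lambda|t|})$. Consequently
\[
v(\nabla\Gamma_T)=v(G_t,0)+O(\omega)=G_{tt}+O(\omega).
\]
Thus $\ex[\Gamma_T]\le C\omega^2$, and since $|Q_T|=4T^3$,
\begin{equation}\label{bridge}
\int_{Q_T}\ex[\Gamma_T]\le\frac CT .
\end{equation}
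The same formulas show that $\Gamma_T-\f_0$ is bounded in $W^{1,\infty}$ and that
\begin{equation}\label{nbridge}
\nn[\Gamma_T-\f_0]\le C\big(e^{-\lambda|t|}+T^{-4}\big)\le C\rho^{-4}\quad\text{for }|t|\le2T^2 .
\end{equation}

\step{Step 4: conclusion.} Let $\hat\f=\eta_T\Gamma_T+(1-\eta_T)\f$ and fix $K\ge16$. By minimality, Lemma \ref{lem:excess} and \eqref{bridge},
\[
\int_{Q_T}\ex[\f]\le\frac CT+\int_{\Sigma_T\cap\{|t|\le K\}}\ex[\hat\f]+\int_{\Sigma_T\cap\{|t|\ge K\}}\ex[\hat\f].
\]
From \eqref{algebra}, \eqref{dbound} and \eqref{nbridge} we have $\ex[\hat\f]\le C(\nn[\phi]+\rho^{-4})$ on $\Sigma_T$. So the last integral is at most $CK^{-1/2}$, by \eqref{parabola} and \eqref{sigma}.

The set $\Sigma_T\cap\{|t|\le K\}$ lies in two discs centred at $x=(0,\pm T)$, whose radius depends on $K$ but not on $T$. For large $T$ we have $\Gamma_T=\f^\pm$ on these discs. There, $\hat\f-\f^\pm=(1-\eta_T)(\f-\f^\pm)$ tends to $0$ in $\mathcal C^2$ by Step 2. Hence the middle integral tends to $0$.

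Letting $T\to\infty$ and then $K\to\infty$, we obtain $\ex[\f]\equiv0$. The argument of Step 2 now applies to $\f$ itself and shows that $u$ is a translate of $g$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{A wave potential. Proof of Theorem \ref{thm:wave}}

Let $\sigma\in\mathcal C^\infty(\R)$ equal $\cos$ on $[-7,7]$, be positive outside this interval, and equal $1$ near $\pm\infty$. For a large $M>0$, set
\[
w(z)=\frac M2\big(\sigma(z_2+z_1)+\sigma(z_2-z_1)\big).
\]
Then $w$ solves the wave equation, and $w(z)=M\cos z_1\cos z_2$ for $|z_1|+|z_2|\le7$. Proposition \ref{prop:IM} applies with
\[
S_0=\big\{(0,\pm\tfrac\pi2),(0,\pm\tfrac{3\pi}2)\big\}.
\]
It shows that the cost between consecutive wells is $2M$. We take $u^\pm=(0,\pm\frac{3\pi}2)$. Then $\partial_2w(u^\pm)=\pm M$, so \eqref{signs} holds, and $\operatorname{geod}(u^-,u^+)=6M$.

\step{Step 1: any two distinct wells in $S_0$ have cost at least $\eps_0M$, with $\eps_0>0$ independent of $M$.} Let $(0,s_0)$ be one of the two wells. Take $\beta\in\mathcal C_c^\infty((-1,1))$ equal to $1$ near $0$, and put
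\[
h(s)=(s-s_0)\beta(s-s_0),\qquad\Psi(z)=\big(\beta(z_1)h'(z_2),\ \beta'(z_1)h(z_2)\big).
\]
We have $|\beta|+|\beta''|\le C|\cos|$ and $|h|+|h''|\le C|\cos|$. So for divergence-free $u$,
\[
\big|\nabla\cdot[\Psi(u)]\big|=\big|\beta(u_1)h''(u_2)\,\partial_1u_2+\beta''(u_1)h(u_2)\,\partial_2u_1\big|\le\frac CM|w(u)|\,|\nabla u| .
\]
Suppose that $u$ has finite energy and joins the two wells. By Poincar\'e's inequality, its traces converge to them in $L^2(\T)$ along suitable sequences $x_1\to\pm\infty$. The function $\Psi_1$ equals $1$ at $(0,s_0)$ and $0$ at the other well. The divergence theorem thus gives $1\le CE(u)/M$.

\step{Step 2: $\limsup_{M\to\infty}c_W(u^-,u^+)/M\le2$.} The test map is a variant of the cross-tie pattern discussed in \cite{IMo}. Given $\delta>0$, choose a smoothed sawtooth $\psi^0\in\mathcal C^\infty(\T)$ with
\[
|\psi^0_y|<\frac\pi2,\qquad\int_\T\cos^2(\psi^0_y)\diff y\le\delta^2 .
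\]
Let $\psi(s,y)$ solve
\[
\psi_s=\frac{\psi_{yy}}{\cos\psi_y}\quad\text{in }(0,\infty)\times\T,\qquad\psi(0,\cdot)=\psi^0 .
\]
The slope $q=\psi_y$ satisfies $q_s=(q_y/\cos q)_y$, so $|q|\le\max|\psi_y^0|<\frac\pi2$ by the maximum principle. The equation is therefore uniformly parabolic and has a global smooth solution with bounded derivatives. Since $\frac{d}{ds}\int q^2\le-2\int q_y^2\le-8\pi^2\int q^2$, all derivatives of $\psi$ decay exponentially, by interpolation. Moreover $\frac d{ds}\int(1-\cos q)=-\int q_y^2$, and therefore
\begin{equation}\label{dissip}
\int_0^\infty\!\!\int_\T\tfrac12\big(\psi_{yy}^2+\cos^2(\psi_y)\,\psi_s^2\big)=\int_0^\infty\!\!\int_\T q_y^2\le1 .
\end{equation}

Let $\tau\ge0$ be a smooth function with $\tau=0$ on $[-1,1]$ and $\tau'=\pm1$ for $\pm x_1\ge2$. For $M>1/\delta$, let $P$ be the continuous function equal to $\pm\frac{3\pi}2$ for $\pm x_1\ge\frac1{\delta M}$ and linear in between. Define
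\[
u=(0,P(x_1))+\nabla^\perp\big[\psi(\tau(x_1)/M,\,x_2)\big].
\]
This map is admissible in \eqref{cost}, and $|u_1|+|u_2|\le7$ for large $M$. For $|x_1|\ge\frac1{\delta M}$ we have $|\cos u_2|\le|\tau'\psi_s|/M$, so that $|w(u)|\le|\tau'\psi_s|\cos\psi_y$.

Below, $O(1)$ denotes a quantity that stays bounded as $M\to\infty$ with $\delta$ fixed. The energy of $u$ is at most:
\begin{itemize}
\item $(\frac{9\pi^2}4+1)\delta M+O(1)$ in the region $|x_1|\le\frac1{\delta M}$;
\item $O(1)$ in the region $\frac1{\delta M}\le|x_1|\le2$;
\item $M+O(1)$ in each of the regions $\pm x_1\ge2$, by \eqref{dissip}.
\end{itemize}
As $\delta$ is arbitrary, the claim follows.

\step{Step 3: conclusion.} Fix $M$ so large that $c_W(u^-,u^+)<\min\{2+\eps_0,6\}M$. Each well $z=(0,\pm\frac\pi2)$ is adjacent to one of $u^\pm$, so
\[
c_W(u^-,z)+c_W(z,u^+)\ge(2+\eps_0)M>c_W(u^-,u^+).
\]
By Proposition \ref{prop:IM}, a minimizer $u$ exists. It is not one-dimensional, since its energy is less than $6M$. By Lemma \ref{lem:reg}, it is a solution that is bounded together with its derivatives. Hence $\nabla u\to0$ at infinity and \eqref{unif} holds.\qed

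\subsection{A triple junction. Proof of Theorem \ref{thm:junction}}

Here $v(\xi)=1-\frac52\xi_2+\xi_2^2-\xi_1^2$. Let $\mathcal T$ be the closed triangle with vertices
\[
A_1=(1,0),\qquad A_2=(-1,0),\qquad A_3=(0,\tfrac12).
\]

\step{Step 1: barriers.} Set $\Lambda(x)=\max_iA_i\cdot x$ and $\Lambda_K(x)=K\log\sum_ie^{A_i\cdot x/K}$. Then $\nabla\Lambda_K=\sum_i\lambda_iA_i\in\mathcal T$, where $\lambda_i=e^{(A_i\cdot x-\Lambda_K)/K}$. One computes
\[
\Delta\Lambda_K=\frac1K\Big(4\lambda_1\lambda_2+\frac54(\lambda_1+\lambda_2)\lambda_3\Big),\qquad
v(\nabla\Lambda_K)=4\lambda_1\lambda_2+\frac34(\lambda_1+\lambda_2)\lambda_3 .
\]
Let $\hat v\in\mathcal C_c^\infty(\R^2)$ equal $v$ near $\mathcal T$. Then $\Lambda_1$ is a subsolution and $\Lambda_2$ is a supersolution of $\Delta\f=\hat v(\nabla\f)$, and
\[
\Lambda\le\Lambda_1\le\Lambda_2\le\Lambda+2\log3 .
\]
The method of sub- and supersolutions \cite{AC} gives a solution between $\Lambda_1$ and $\Lambda_2$ on every disc. By interior estimates we obtain an entire solution $\f$ between them, all of whose derivatives of positive order are bounded.

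\step{Step 2: behaviour at infinity.} The function $\Lambda$ is linear in three sectors, separated by a union $Y$ of three rays. As $\operatorname{dist}(x,Y)\to\infty$ we have $\f-\Lambda\to0$. By interpolation, $\nabla\f\to A_i$ in the $i$-th sector in the same limit. In particular, $u=\nabla^\perp\f$ tends to $(0,\pm1)$ along every horizontal line.

Consider any limit of translates of $\nabla\f$ to infinity along the ray between sectors $i$ and $j$. It tends uniformly to $A_i$ and $A_j$ on the two sides of a line orthogonal to $A_i-A_j$. By Lemma \ref{lem:max}, in rotated coordinates, its tangential component is constant. Its normal component then solves an autonomous first order ODE, so it is monotone.

It follows that for large $R$ the loop $\nabla\f|_{\partial B(0,R)}$ is uniformly close to a loop that runs once around $\partial\mathcal T$, monotonically and counterclockwise, with an error tending to $0$ as $R\to\infty$. The maximum principle for the directional derivatives of $\f$ gives $\nabla\f\in\mathcal T$ everywhere. Hence $\Delta\f=v(\nabla\f)\ge0$, and $\f$ is real analytic. Since $k=-1$, this equation says that $\ex[\f]\equiv0$. So $u$ is a local minimizer by Lemma \ref{lem:excess}.

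\step{Step 3: $\nabla^2\f$ is positive definite.} We follow the classical proof of the Rad\'o--Kneser--Choquet theorem. Suppose that $\nabla^2\f(x^0)\nu=0$ for a unit vector $\nu$. The function $\zeta=\partial_\nu\f-\partial_\nu\f(x^0)$ is not constant, solves $\Delta\zeta=b\cdot\nabla\zeta$, and has a critical point at $x^0$. Its leading Taylor term at $x^0$ is thus a harmonic polynomial of degree at least $2$.

Consequently there are four short segments issuing from $x^0$ on which $\zeta$ is alternately positive and negative. Choose $\eps>0$ with $|\zeta|>\eps$ at their outer endpoints. By the maximum principle, the components of $\{\zeta>\eps\}$ and $\{\zeta<-\eps\}$ are unbounded. So for any large $R$ the segments can be continued within these sets up to $\partial B(0,R)$.

We obtain one curve in $\{\zeta\ge0\}$ and one in $\{\zeta\le0\}$, which meet only at $x^0$ and cross there. Their endpoints must therefore alternate on $\partial B(0,R)$. For large $R$ this contradicts Step 2, because an affine function changes sign at most twice along $\partial\mathcal T$.

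Thus $\det\nabla^2\f$ never vanishes. It is positive, because the loops in Step 2 have degree $+1$ around the barycentre of $\mathcal T$. Since $\Delta\f\ge0$, the Hessian is positive definite. In particular $\partial_1u_2=\f_{11}>0$ and $\det\nabla u=\det\nabla^2\f>0$.\qed

\end{document}
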